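\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}[theo]{Lemma}
\def\eps{\varepsilon}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\p{{\mathcal P}}
\def\cL{{\mathcal L}}

\title{A short proof of the repulsion bounds\\ for the serial harness above a wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A serial harness is a random surface over $\Z^d$ whose heights are repeatedly
averaged and perturbed by independent symmetric noise. If a wall keeps the
heights nonnegative, the surface drifts away from it. Ferrari, Fontes,
Niederhauser and Vachkovskaia bounded the mean height in terms of the dimension
and the tail of the noise. We give a short proof of their theorem. Jensen's
inequality reduces it to statements about one weighted sum of independent
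variables, and a single estimate for that sum yields all the upper bounds. The
same tools give delocalization for integrable noise, and the exact order of the
mean height in each case of the theorem.
\end{abstract}

\section{Introduction and results}

The \emph{serial harness} of Hammersley (1967) is a linear model of a surface
moving at random in discrete time. Let $p$ be a probability on $\Z^d$ with mean
zero, whose support is finite and generates $\Z^d$. Write $p_k$ for its $k$-fold
convolution and $\p f(x)=\sum_y p(y)f(x+y)$. The \emph{noise} variables $\eps$,
$\eps_n(x)$, $n\ge1$, $x\in\Z^d$, are i.i.d., symmetric, integrable and not
identically zero. The serial harness $Y$ and the \emph{wall process} $W$ start
from $Y_0=W_0\equiv0$ and evolve by
\begin{equation}\label{def}
Y_n=\p Y_{n-1}+\eps_n,\qquad W_n=(\p W_{n-1}+\eps_n)^+ ,
\end{equation}
where $a^\pm=\max(\pm a,0)$. The object of study is the mean height
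\[
\mu_n:=\E W_n(0).
\]
The first two theorems are due to Ferrari, Fontes, Niederhauser and
Vachkovskaia (2004), cited below as FFNV, and carry the same numbers there.

\begin{theo}\label{deloc}
(a) The wall process has no invariant probability measure on
$[0,\infty)^{\Z^d}$. As $n\to\infty$, (b) $W_n(0)\to\infty$ in probability,
(c) $\mu_n\to\infty$, and (d) $\mu_n/n\to0$.
\end{theo}

Let $F$ denote the law of $\eps$. Write $F\in\cL_\alpha^-$ if there are
$c,c'>0$ with $\P(\eps>x)\le ce^{-c'x^\alpha}$ for all $x>0$. Define
$\cL_\alpha^+$ by the opposite inequality, and put
$\cL_\alpha=\cL_\alpha^-\cap\cL_\alpha^+$. Throughout, $c$ and $C$ are positive
constants that depend only on $p$, $F$ and $\alpha$ and may change from line to
line. The main theorem of FFNV is the following.

\begin{theo}\label{main}
The following bounds hold for $n\ge2$, and for $n\ge3$ in (iv).
\begin{itemize}
\item[(i)] If $d=1$ and $F\in\cL_1^-$, then
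\[ cn^{1/4}\le\mu_n\le Cn^{1/4}\sqrt{\log n}. \]
\item[(ii)] If $d=2$ and $F\in\cL_\alpha$ with $\alpha\ge1$, then
\[ c(\log n)^{\frac1\alpha\vee\frac12}\le\mu_n\le C\log n. \]
\item[(iii)] If $d\ge3$ and $F\in\cL_\alpha$ with $1\le\alpha\ne1+d/2$, then
\[ c(\log n)^{\frac1\alpha}\le\mu_n\le C(\log n)^{\frac1\alpha\vee\frac2{d+2}}. \]
\item[(iv)] If $d\ge3$ and $F\in\cL_{1+d/2}$, then
\[ c(\log n)^{\frac2{d+2}}\le\mu_n\le
   C(\log n)^{\frac2{d+2}}(\log\log n)^{\frac d{d+2}}. \]
\end{itemize}
\end{theo}

Our purpose is to prove Theorem~\ref{main} simply. This is done in
Sections~\ref{s2}--\ref{s4}. The last two sections are further applications of
the method and are not needed for that proof. Section~\ref{s5} gives
Theorem~\ref{deloc}, and Section~\ref{s6} closes the gaps in Theorem~\ref{main}:

\begin{theo}\label{sharp}
Under the hypotheses of Theorem~\ref{main}, the exact order of $\mu_n$ is given
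by the lower bound in (i) and by the upper bounds in (ii), (iii) and (iv).
\end{theo}

The upper bounds of FFNV follow a scheme of Dunlop, Ferrari and Fontes (2002).
One proves moderate deviation estimates for $Y$, regime by regime, starts both
processes from a high level, shows that they are unlikely to separate anywhere
in a space-time cone, and integrates the resulting tail bound for $W$. The lower
bounds come from a comparison with a differential equation and from uniform
integrability. Fontes, Vachkovskaia and Yambartsev (2004) carried this approach
over to random walls. For the Ginzburg--Landau interface above a wall, Deuschel
and Nishikawa (2007) found the orders $\log t$ in $d=2$ and $\sqrt{\log t}$ in
$d\ge3$.

The closest recent work concerns the divisible sandpile, whose odometer obeys
the second recursion in \eqref{def} with noise that is constant in time.
Bou-Rabee and Panagiotis (2026a) determine the growth of its mean, except at the
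borderline tail exponent. They use the optimal stopping representation of
Bou-Rabee, Peres and Sava-Huss (2026), concentration of the odometer, and
positive association. Bou-Rabee and Panagiotis (2026b) also obtain the order
$n^{1/4}$ for the oriented sandpile in the plane, which is in effect the case
$d=1$ of Theorem~\ref{sharp} for a two-point kernel.

Our proof of Theorem~\ref{main} needs no tail or concentration estimate for $W$,
no raised process and no stopping problem. It bounds the number $\mu_n$ directly
in terms of the symmetric random variables
\begin{equation}\label{S}
S_n:=\sum_{k=1}^n\sum_{x\in\Z^d}p_{k-1}(x)\,\eps_k(x).
\end{equation}
Iterating \eqref{def} shows that $S_n$ has the law of $Y_n(0)$. There are three
lemmas. The first two hold in every dimension and for every noise law, and they
are the only ones in which the wall appears.

\begin{lm}\label{up}
For all $n\ge1$ and $q>0$, $\;e^{q\mu_n}\le(n+1)\,\E e^{qS_n}$.
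\end{lm}

\begin{lm}\label{low}
The sequence $\mu_n$ is nondecreasing, and for $1\le m\le n$,
\[
\mu_n\ge\E S_n^+>0\qquad\text{and}\qquad \P(S_m\ge2\mu_n)\le 2m/n .
\]
\end{lm}

List the weights in \eqref{S} as $1=a_1\ge a_2\ge\cdots$, ending with zeros.
Thus $S_n=\sum_i a_i\xi_i$, where the $\xi_i$ are independent copies of $\eps$.

\begin{lm}\label{mgf}
Let $F\in\cL_\alpha^-$ with $\alpha\ge1$, and let
$\beta=\alpha/(\alpha-1)\in(1,\infty]$. There are $\delta,K>0$, depending only
on $F$ and $\alpha$, such that for all integers $n,L\ge1$,
\begin{equation}\label{R}
\E e^{\delta LS_n/R}\le e^{2KL},\quad\text{where}\quad
R:=L^{1/\alpha}\|(a_i)_{i\le L}\|_\beta+L^{1/2}\|(a_i)_{i>L}\|_2 .
\end{equation}
\end{lm}

With $L$ of order $\log n$, Lemmas~\ref{up} and~\ref{mgf} give $\mu_n\le CR$.
The four upper bounds of Theorem~\ref{main} are evaluations of this one
expression.

We close the introduction with the sources of the ingredients. Identity
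\eqref{D}, from which Lemma~\ref{up} is derived, is the one-step form of the
stopping problem by which Bou-Rabee and Panagiotis (2026a) represent the
odometer minus its linear part. In (2026b) they control a similar recursion by a
maximum along a random walk and moments of order $\log n$. Here it is closed in
one step, by the standard device of bounding a maximum of exponentials by their
sum. The comparison $W_n\ge Y_n^+$, the case $m=1$ of \eqref{inc} and inequality
\eqref{cosh} are taken from FFNV. Time blocks for lower bounds, forcing the
noise on a ball, and chaining over dyadic times, which enter in
Section~\ref{s6}, are used for the sandpile by Bou-Rabee and Panagiotis (2026a,
2026b). Lemma~\ref{mgf} is a version of the upper estimate of Gluskin and
Kwapie\'n (1995); for random signs, separating the largest weights from the rest
appears in Montgomery-Smith (1990). Everything needed from these papers is
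proved below. Apart from textbook inequalities, the only result quoted is the
classical random walk bound \eqref{hk}.

\section{Generic bounds}\label{s2}

Every field $V$ considered here has a translation invariant law, so
$\E\,\p V(0)=\E V(0)$.

\begin{proof}[\bf Proof of Lemma~\ref{up}]
Put $D_k=W_k-Y_k$, so that $D_0\equiv0$ and $\E D_n(0)=\mu_n$. Subtracting the
two recursions in \eqref{def} gives
\begin{equation}\label{D}
D_k=\max(\p D_{k-1},\,-Y_k).
\end{equation}
By convexity, $e^{qD_k}\le\p e^{qD_{k-1}}+e^{-qY_k}$. Take expectations at the
origin and iterate. With Jensen's inequality and the symmetry of $S_k$, this
yields
\begin{equation}\label{tel}
e^{q\E D_n(0)}\le\E e^{qD_n(0)}\le1+\sum_{k=1}^n\E e^{qS_k}.
\end{equation}
Finally $\E e^{qS_k}\le\E e^{qS_n}$ for $0\le k\le n$, because $S_n-S_k$ is
centered and independent of $S_k$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{low}]
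Fix $l\ge0$ and apply $W_k\ge\p W_{k-1}+\eps_k$ for $l<k\le l+m$. Since also
$W_{l+m}\ge0$,
\begin{equation}\label{block}
W_{l+m}(0)\ge(X_l+Z)^+,\qquad X_l:=\p^mW_l(0),
\end{equation}
where $Z$ is independent of $X_l$ and has the law of $S_m$. Now
$a^+=a+a^-$ and $\E X_l=\mu_l$. Hence, by Jensen's inequality in $X_l$ and the
symmetry of $Z$,
\begin{equation}\label{inc}
\mu_{l+m}-\mu_l\ \ge\ \E(X_l+Z)^-\ \ge\ \E(S_m-\mu_l)^+ .
\end{equation}
So $\mu_n$ is nondecreasing, and $l=0$, $m=n$ gives $\mu_n\ge\E S_n^+>0$. Adding
\eqref{inc} over the first $\lfloor n/m\rfloor$ blocks of length $m$,
\[
\mu_n\ \ge\ \lfloor n/m\rfloor\,\E(S_m-\mu_n)^+\ \ge\
\frac n{2m}\,\mu_n\,\P(S_m\ge2\mu_n).\qedhere
\]
\end{proof}

\section{Exponential moments for the serial harness}\label{s3}

\begin{proof}[\bf Proof of Lemma~\ref{mgf}]
Choose $\delta>0$ with $K:=\E e^{\delta(1+|\eps|^\alpha)}<\infty$, and set
$t_i=La_i/R$. We have to bound $\prod_i\E e^{\delta t_i\xi_i}$. By the
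definition of $R$,
\begin{equation}\label{t}
\|(t_i)_{i\le L}\|_\beta\le L^{1/\beta},\qquad \sum_{i>L}t_i^2\le L .
\end{equation}
The first bound and Young's inequality $tx\le t^\beta+|x|^\alpha$ give
\[
\sum_{i\le L}t_i\xi_i\le\sum_{i\le L}(1+|\xi_i|^\alpha).
\]
(For $\alpha=1$ this holds because every $t_i\le1$.) So the first $L$ factors
have product at most $K^L$. As $t_i$ is nonincreasing, the same bound forces
$t_i\le1$ for $i\ge L$. For $0\le t\le1$, symmetry and the power series of
$\cosh$ give
\begin{equation}\label{cosh}
\E e^{\delta t\eps}=\E\cosh(\delta t\eps)\le1+t^2\,\E\cosh(\delta\eps)\le e^{Kt^2}.
\end{equation}
By the second bound in \eqref{t}, the remaining factors have product at most
$e^{KL}$. The total is at most $K^Le^{KL}\le e^{2KL}$.
\end{proof}

\section{Bounds for the mean height}\label{s4}

We now prove Theorem~\ref{main}. Since $0<\mu_n<\infty$, it is enough to treat
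large $n$. For a random walk whose steps generate $\Z^d$ one has
\begin{equation}\label{hk}
p_{k-1}(x)\le Ck^{-d/2},\qquad k\ge1,\ x\in\Z^d;
\end{equation}
see Spitzer (1976, P7.6). By Chebyshev's inequality, $p_{k-1}$ gives mass at
least $1/2$ to a ball $B_k$ with at most $Ck^{d/2}$ points. These two facts and
the Cauchy--Schwarz inequality give
\begin{equation}\label{l2}
ck^{-d/2}\le\sum_xp_{k-1}(x)^2\le Ck^{-d/2}.
\end{equation}
Thus the sum $s(n):=\sum_ia_i^2$ of the squared weights of $S_n$ has order
$\sqrt n$ for $d=1$ and $\log n$ for $d=2$.

\medskip\noindent{\bf Lower bounds.}
If $F\in\cL_\alpha^+$, Lemma~\ref{low} with $m=1$ gives
$ce^{-c'(2\mu_n)^\alpha}\le2/n$, so
\begin{equation}\label{lb1}
\mu_n\ge c(\log n)^{1/\alpha}.
\end{equation}
In all four cases $\E\eps^4<\infty$. Expanding the fourth power, every finite
linear combination $S$ of noise variables satisfies $\E S^4\le C(\E S^2)^2$. By
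the Paley--Zygmund inequality for $S^2$ and symmetry,
\begin{equation}\label{pz}
\P\bigl(S\ge\tfrac12(\E S^2)^{1/2}\bigr)\ge\rho
\end{equation}
for some $\rho=\rho(F)>0$. Hence $\mu_n\ge\E S_n^+\ge c\sqrt{s(n)}$. Together
with \eqref{lb1}, this gives the four lower bounds.

\medskip\noindent{\bf Upper bounds.}
Take $L=\lceil\log(n+1)\rceil$ in Lemma~\ref{mgf} and $q=\delta L/R$ in
Lemma~\ref{up}. Then $q\mu_n\le(1+2K)L$, that is,
\[
\mu_n\le CR .
\]
For $d\le2$ use this with $\alpha=1$, as we may since
$\cL_\alpha^-\subset\cL_1^-$. Then $R\le L+\sqrt{L\,s(n)}$, which gives (i) and
(ii).

Let $d\ge3$ and $a_i>0$. By \eqref{hk}, the weights $a_1,\dots,a_i$ all come
from times $k\le(C/a_i)^{2/d}$. The weights of each time add up to one, so
$ia_i\le(C/a_i)^{2/d}$. Equivalently,
\[
a_i\le Ci^{-\gamma},\qquad \gamma:=\frac d{d+2}>\frac12 .
\]
The second term of $R$ is therefore at most $CL^{1-\gamma}=CL^{2/(d+2)}$. The
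first is at most
\[
CL^{1/\alpha}\|(i^{-\gamma})_{i\le L}\|_\beta\le
\begin{cases}
CL^{1/\alpha}&\text{if }\beta\gamma>1,\text{ that is, }\alpha<1+d/2,\\
CL^{1-\gamma}(\log L)^{\gamma}&\text{if }\beta\gamma=1,\text{ that is, }\alpha=1+d/2,\\
CL^{1-\gamma}&\text{if }\beta\gamma<1,\text{ that is, }\alpha>1+d/2 .
\end{cases}
\]
This gives (iii) and (iv), and the proof of Theorem~\ref{main} is complete.
\qed

\section{Delocalization}\label{s5}

\begin{proof}[\bf Proof of Theorem~\ref{deloc}]
We prove (d) first and deduce the other parts from it. Let $W'$ be the wall
process with the truncated noise $\eps'=\eps\,{\bf 1}\{|\eps|\le M\}$.
Lemmas~\ref{up} and~\ref{mgf} with $\alpha=1$, together with $s(n)\le n$, give
$\E W_n'(0)=O(\sqrt{n\log n})$ for each fixed $M$. Also
\[
|W_n-W_n'|\le\p|W_{n-1}-W_{n-1}'|+|\eps_n-\eps_n'| .
\]
So $\limsup_n\mu_n/n\le\E|\eps-\eps'|$, and (d) follows as $M\to\infty$.

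Choose $b>0$ with $\P(\eps\le-3b)>0$, fix $m\ge1$, and let $X_l$, $Z$ be as in
\eqref{block}. By the first inequality in \eqref{inc},
\[
\mu_{l+m}-\mu_l\ge bm\,\P(X_l\le2bm)\,\P(S_m\le-3bm).
\]
The last factor is positive, because $S_m$ has finitely many nonzero weights and
they add up to $m$. Thus (d) forces $\inf_l\P(X_l\le2bm)=0$. Then
\eqref{block}, symmetry and Markov's inequality give
\begin{equation}\label{inf}
\inf_n\P(W_n(0)\le bm)\le\P(Z\le-bm)\le\frac{\E S_m^+}{bm}\le\frac{\mu_m}{bm}.
\end{equation}
The update in \eqref{def} preserves order and $W_1\ge W_0$, so $W_n$ is
stochastically nondecreasing and the infimum in \eqref{inf} is a limit. Letting
$m\to\infty$ and using (d) again, we get (b), and hence (c). By order
preservation an invariant measure would dominate the law of every $W_n$, which
(b) rules out. This is (a).
\end{proof}

\section{Exact orders}\label{s6}

We prove Theorem~\ref{sharp}, again for large $n$. For $d\ge2$ we use
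Lemma~\ref{low} in the form
\begin{equation}\label{crit}
\P(S_m\ge h)>2m/n\quad\Longrightarrow\quad\mu_n>h/2 .
\end{equation}
Below, $\eta>0$ is a sufficiently small constant.

\medskip\noindent{\bf The case $d\ge3$.}
Put $\theta=1+d/2$. For $\alpha<\theta$ the bounds in (iii) already match, so
let $\alpha\ge\theta$. Given $h_1,\dots,h_m\ge1$, require that $\eps_k(x)>h_k$
for all $k\le m$ and $x\in B_k$, and that the other terms of $S_m$ have a
nonnegative sum. By independence, symmetry and $F\in\cL_\alpha^+$,
\[
\P\Bigl(S_m\ge\frac12\sum_{k\le m}h_k\Bigr)\ge
\frac12\exp\Bigl(-C\sum_{k\le m}k^{d/2}h_k^\alpha\Bigr).
\]
If $\alpha>\theta$, take $h_k=1$ and $m=\lfloor\eta(\log n)^{1/\theta}\rfloor$.
If $\alpha=\theta$, take $h_k=m/k$ and
$m=\lfloor\eta(\log n/\log\log n)^{1/\theta}\rfloor$. The sum in the exponent is
at most $m^\theta$ in the first case and $m^\theta(1+\log m)$ in the second. In
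both cases the probability is therefore at least $\frac12n^{-1/2}>2m/n$. By
\eqref{crit}, $\mu_n\ge m/4$ and $\mu_n\ge(m\log m)/4$ respectively. These are
the orders of the upper bounds in (iii) and (iv).

\medskip\noindent{\bf The case $d=2$.}
Let $m=2^J$ and split $S_m$ into $J+1$ independent parts, according to
$2^{j-1}<k\le2^j$, $0\le j\le J$. By \eqref{l2} each part has variance at least
$c$, so \eqref{pz} gives $\P(S_m\ge cJ)\ge\rho^{J+1}$. For
$J=\lfloor\eta\log n\rfloor$ this exceeds $2^{J+1}/n$, and \eqref{crit} gives
$\mu_n\ge c\log n$.

\medskip\noindent{\bf The case $d=1$.}
We need $\mu_n\le Cn^{1/4}$, and by monotonicity we may take $n=2^J$. Let $W^m$
be defined like $W$, but with the positive part taken only at times divisible by
$m$. Then $W^1_n=W_n$ and $W^{2n}_n=Y_n$. Fix a divisor $m$ of $n$ and put
\[
U_k=W^m_{km},\qquad V_k=W^{2m}_{km},\qquad D_k=U_k-V_k\ge0,\qquad
Z_k=\sum_{r=0}^{m-1}\p^r\eps_{km-r}.
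\]
We have $U_k=(\p^mU_{k-1}+Z_k)^+$. For even $k$, $V_k$ obeys the same rule, so
$D_k\le\p^mD_{k-1}$. For odd $k$ we have $V_{k-1}\ge0$ and
$V_k=\p^mV_{k-1}+Z_k\ge Z_k$, while $D_k=\max(\p^mD_{k-1},-V_k)$. In both cases
\[
D_k\le\max(\p^mD_{k-1},\,-Z_k),
\]
and $Z_k(0)$ has the law of $S_m$. The step from \eqref{D} to \eqref{tel} now
gives
\[
e^{q\E D_{n/m}(0)}\le1+\frac nm\,\E e^{qS_m}.
\]
For $q=\delta/\sqrt{s(m)}$, \eqref{cosh} gives $\E e^{qS_m}\le e^K$. Therefore
\[
\E W_n^m(0)-\E W_n^{2m}(0)\le Cm^{1/4}\bigl(1+\log(n/m)\bigr).
\]
Adding over $m=2^{-j}n$, $0\le j\le J$, we obtain
\[
\mu_n\le Cn^{1/4}\sum_{j\ge0}(1+j)2^{-j/4}\le Cn^{1/4}.
\]
This proves Theorem~\ref{sharp}. \qed

\section*{References}
\begin{list}{}{\leftmargin 2em\itemindent -2em\itemsep 0pt}
\small
\item Bou-Rabee, A., Panagiotis, C. (2026a). Quantitative explosion and
percolation of the divisible sandpile. arXiv:2609.02829.
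\item Bou-Rabee, A., Panagiotis, C. (2026b). Sharpness and critical scaling of
parking. arXiv:2609.02820.
\item Bou-Rabee, A., Peres, Y., Sava-Huss, E. (2026). Divisible sandpiles via
random walks in random scenery. arXiv:2604.13968.
\item Deuschel, J.-D., Nishikawa, T. (2007). The dynamic of entropic repulsion.
\emph{Stochastic Process. Appl.} {\bf 117}, 575--595.
\item Dunlop, F.M., Ferrari, P.A., Fontes, L.R.G. (2002). A dynamic
one-dimensional interface interacting with a wall. \emph{J. Stat. Phys.}
{\bf 107}, 705--727.
\item Ferrari, P.A., Fontes, L.R.G., Niederhauser, B.M., Vachkovskaia, M.
(2004). The serial harness interacting with a wall. \emph{Stochastic Process.
Appl.} {\bf 114}, 175--190. arXiv:math/0210218.
\item Fontes, L.R.G., Vachkovskaia, M., Yambartsev, A. (2004). Repulsion of an
evolving surface on walls with random heights. arXiv:math/0405186.
\item Gluskin, E.D., Kwapie\'n, S. (1995). Tail and moment estimates for sums of
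independent random variables with logarithmically concave tails. \emph{Studia
Math.} {\bf 114}, 303--309.
\item Hammersley, J.M. (1967). Harnesses. \emph{Proc. Fifth Berkeley Sympos.
Math. Statist. Probab.}, Vol.~III, 89--117.
\item Montgomery-Smith, S.J. (1990). The distribution of Rademacher sums.
\emph{Proc. Amer. Math. Soc.} {\bf 109}, 517--522.
\item Spitzer, F. (1976). \emph{Principles of Random Walk}, 2nd ed. Springer,
New York.
\end{list}

\end{document}
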